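\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ctd}{\overline{\operatorname{td}}}
\newcommand{\chid}{\chi_{\mathrm{def}}}
\newcommand{\chic}{\chi_{\mathrm{clu}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\let\leq\leqslant
\let\geq\geqslant
\setlist[enumerate]{label=\textup{(\roman*)}, noitemsep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newenvironment{proofclaim}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lozenge$}}
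  {\end{proof}}

\title{Defective coloring of graphs excluding a topological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every graph $X$ of connected treedepth $h$, there is an integer $d(X)$ such that every graph excluding $X$ as a topological minor has a $(3h+1)$-coloring in which each color class induces a subgraph of maximum degree at most $d(X)$.
Up to a constant factor, this extends a theorem of Liu (Combinatorica; 2024), by which $h-1$ colors suffice when $X$ is excluded as a minor.
Some such factor is necessary, as $2h-3$ colors can be required.
We deduce that the clustered chromatic number of these graphs is $\mathcal{O}(h\cdot\Delta(X))$, which is tight up to a constant factor.
A variant of our lower bound shows that the graphs of queue number at most $q$ have defective chromatic number exactly $2q+1$, which solves a problem of Ossona de Mendez, Oum, and Wood (Combinatorica; 2019).
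\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 2024, Liu~\cite{Liu} proved that, for every graph $X$ of connected treedepth $h$, there is an integer $d$ such that every $X$-minor-free graph can be colored with $h-1$ colors so that each vertex has at most $d$ neighbors of its own color.
Such a coloring is said to have \defin{defect} $d$.
The statement had been conjectured by Ossona de Mendez, Oum, and Wood~\cite{OOW}, who also showed that $h-2$ colors are not enough.

Much less was known when $X$ is excluded as a topological minor.
The best general bound on the number of colors was the vertex cover number of $X$, which follows from~\cite[Theorem~1.1]{OOW}.
This number is unbounded already on graphs of connected treedepth $3$, and to our knowledge it was open whether any bound in terms of treedepth holds.
We show that a linear one does.
We write $\ctd(X)$ for the connected treedepth of $X$, which exceeds its treedepth $\td(X)$ by at most one; see Section~\ref{sec:prelim} for the definitions.

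\begin{thm}\label{thm:main}
Let $h$ be a positive integer and let $X$ be a graph with $\ctd(X)\leq h$.
There is an integer $d(X)$ such that every graph excluding $X$ as a topological minor has a $(3h+1)$-coloring with defect $d(X)$.
\end{thm}

One might hope that Liu's bound $h-1$ holds verbatim for topological minors.
This fails for every $h\geq 3$.

\begin{thm}\label{thm:lower}
For every integer $h\geq 3$, there is a graph $X$ with $\ctd(X)=h$ such that, for every positive integer $d$, some graph of treewidth at most $2h-4$ excludes $X$ as a topological minor and has no $(2h-4)$-coloring with defect $d$.
\end{thm}

For graphs of bounded treewidth we show that $2h$ colors suffice (Theorem~\ref{thm:tw}), so there Theorem~\ref{thm:lower} is within three colors of the truth.
In general, we do not close the gap between $2h-3$ and $3h+1$.

The \defin{defective chromatic number} $\chid(\calC)$ of a class $\calC$ is the least $n$ such that, for some $d$, all graphs in $\calC$ have an $n$-coloring with defect $d$.
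The graphs of connected treedepth at most $n$ have defective chromatic number $n$, see~\cite{EKKOS,Liu}.
Hence Theorem~\ref{thm:main} determines $\chid$ up to a constant factor on all classes closed under topological minors.

\begin{cor}\label{cor:classes}
Let $\calC$ be a proper class of graphs closed under taking topological minors, and let $h$ be the least connected treedepth of a graph not in $\calC$. Then
\[
h-1\leq \chid(\calC)\leq 3h+1.
\]
\end{cor}

A coloring has \defin{clustering} $c$ if each monochromatic component has at most $c$ vertices, and the \defin{clustered chromatic number} $\chic(\calC)$ is defined accordingly.
Norin, Scott, Seymour, and Wood~\cite{NSSW} proved that the clustered chromatic number of $X$-minor-free graphs is tied to the treedepth of $X$.
For topological minors, the maximum degree of $X$ matters as well.
We show that these two parameters control the answer, and that the worst case is proportional to their product.

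\begin{thm}\label{thm:clustered}
Let $X$ be a graph with $\ctd(X)=h$ and maximum degree $\Delta\geq 2$, and let $\calC$ be the class of graphs excluding $X$ as a topological minor. Then
\[
\max\{h-1,\Delta/4\}\leq \chic(\calC)\leq (h+1)(3\Delta-1).
\]
Moreover, if $h\geq 3$, $\Delta\geq 4$, and $X$ is the complete $(\Delta-1)$-ary tree of vertex-height $h$, then $\chic(\calC)\geq (h-1)\Delta/4$.
\end{thm}

The previous upper bound, due to Liu and Wood~\cite[Theorem~5]{LW}, was $\tau+3\Delta-4$, where $\tau$ is the vertex cover number of $X$.
For the tree in Theorem~\ref{thm:clustered}, this is exponential in $h$.

The construction behind Theorem~\ref{thm:lower} gains two colors in each step, and the same device applies to queue layouts.
Ossona de Mendez, Oum, and Wood~\cite[Section~5]{OOW} proved that the graphs of queue number at most $q$ have defective chromatic number between $q+1$ and $2q+1$, and left the exact value as an open problem.

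\begin{thm}\label{thm:queue}
For every positive integer $q$, the class of graphs of queue number at most $q$ has defective chromatic number $2q+1$.
\end{thm}

Our work starts from a recent theorem of Hodor, La, Micek, and Rambaud~\cite{HLMR}: a graph of bounded treewidth that excludes $X$ as a topological minor is contained in $H\boxtimes K_c$, where $c$ is bounded and $\tw(H)<2^{\td(X)+1}-1$.
This yields colorings with $2^{\td(X)+1}-1$ colors and bounded clustering, but only under a bound on the treewidth.
For other results in this area, see Wood's survey~\cite{Wood}, as well as~\cite{HKOSW} for odd minors and~\cite{LL} for proper colorings of graphs excluding a subdivision.

The proof of Theorem~\ref{thm:main} rests on the main idea of~\cite{HLMR}.
There, subdivisions are built from tree-shaped \emph{structures} whose inner nodes are single vertices and whose leaves are connected subgraphs from a family that changes during the induction.
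Either there are many disjoint structures whose leaves all see a common vertex, which then becomes the root of a taller structure, or a small set hits them all.
We take as leaves the connected sets that see all of a set $\lambda$ of already colored vertices, and we apply this dichotomy to all sets $\lambda$ at once.
Assembling many small configurations into a taller one is also central in~\cite{NSSW,Liu}.
When the treewidth is bounded, each level of a structure costs two colors, one for the hitting set and one for the root.

Two further ingredients remove the bound on the treewidth.
First, we show that every torso in the structure theorem of Grohe and Marx~\cite{GM} splits into a graph of bounded degree and a graph of bounded treewidth.
Second, we color the union of the bounded-degree parts at a cost of only one color per level.
This is possible because the hitting sets can be chosen with boundedly many vertices in each torso, and can therefore be moved to the bounded-treewidth side.

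Section~\ref{sec:prelim} collects definitions and known tools.
Section~\ref{sec:partition} contains the partition lemma, and Section~\ref{sec:main} the proof of Theorem~\ref{thm:main}.
Theorems~\ref{thm:lower} and~\ref{thm:queue} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:clustered} in Section~\ref{sec:clustered}.
Section~\ref{sec:open} states a conjecture.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$.
An \defin{$n$-coloring} is any map from the vertex set to $[n]$.
For a set $U$ of vertices, $N(U)$ is the set of vertices outside $U$ that have a neighbor in $U$.
We call $U$ \defin{connected} if it is nonempty and induces a connected subgraph, and we identify components with their vertex sets.
A graph $G$ \defin{excludes $X$ as a topological minor} if no subgraph of $G$ is a subdivision of $X$.

The \defin{vertex-height} of a rooted tree is the largest number of vertices on a path starting at the root.
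The \defin{closure} of the tree is obtained by joining each vertex to all its strict ancestors.
The \defin{connected treedepth} $\ctd(X)$ is the least vertex-height of a rooted tree whose closure contains a copy of $X$.
One can always use a complete $|V(X)|$-ary tree, and $\ctd$ does not increase when taking minors.

We use the standard notions of tree decomposition, path decomposition, and treewidth.
Let $\big(T,(W_x\mid x\in V(T))\big)$ be a tree decomposition of $G$.
Its \defin{adhesion} is the largest size of $W_x\cap W_y$ over $xy\in E(T)$.
The \defin{torso} at $x$ is obtained from $G[W_x]$ by making $W_x\cap W_y$ a clique for each neighbor $y$ of $x$.
The treewidth of $G$ is at most the largest treewidth of a torso.

Suppose now that $T$ is rooted.
Let $A_x$ be the intersection of $W_x$ with the bag of the parent of $x$, with $A_x=\emptyset$ at the root, and let $B_x=W_x\setminus A_x$.
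The sets $B_x$ are pairwise disjoint and cover $V(G)$.
If $v\in B_x$, then $x$ is the \defin{home} of $v$.
Let $V_x$ be the set of vertices whose home is $x$ or a descendant of $x$.
Then $N(V_x)\subseteq A_x$, and the homes of adjacent vertices are comparable in the ancestor order.

\begin{lemma}[{\cite[(8.7)]{RS5} and \cite[Lemma~8]{GMTR}}]\label{lem:helly}
Let $G$ be a graph with $\tw(G)<t$, and let $k$ be a positive integer.
\begin{enumerate}
\item\label{it:helly} A family of connected sets of $G$ either has $k$ pairwise disjoint members, or all its members are met by a set of at most $t(k-1)$ vertices.
\item\label{it:lca} Every $Y\subseteq V(G)$ is contained in a set $Y'$ of size at most $2t|Y|$ such that $|N(C)|\leq 2t$ for every component $C$ of $G-Y'$.
\end{enumerate}
\end{lemma}

A graph $G$ is \defin{$a$-almost-embeddable} if there is a set $A$ of at most $a$ vertices such that $G-A=G_0\cup G_1\cup\dots\cup G_s$ with $s\leq a$, where
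\begin{enumerate}
\item $G_0$ is embedded in a surface of Euler genus at most $a$, and $D_1,\dots,D_s$ are disjoint closed discs in this surface whose interiors avoid $G_0$;
\item $G_1,\dots,G_s$ are pairwise vertex-disjoint, and $V(G_0)\cap V(G_i)$ consists of the vertices $v_{i,1},\dots,v_{i,n_i}$ on the boundary of $D_i$, listed in cyclic order; and
\item each $G_i$ with $i\in[s]$ has a path decomposition $(P_{i,1},\dots,P_{i,n_i})$ of width at most $a$ with $v_{i,j}\in P_{i,j}$ for all $j$.
\end{enumerate}
The next theorem builds on the structure theorem of Robertson and Seymour~\cite{RS16}.

\begin{thm}[Grohe and Marx~\cite{GM}]\label{thm:GM}
For every graph $X$, there is a positive integer $a$ such that every graph excluding $X$ as a topological minor has a tree decomposition of adhesion at most $a$ in which each torso is $a$-almost-embeddable or has at most $a$ vertices of degree greater than $a$.
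\end{thm}

We now introduce our version of the structures of~\cite{HLMR}.
Fix a positive integer $k$, the \defin{branching}, and let $\lambda\subseteq V(G)$.
\begin{enumerate}
\item A \defin{$(0,\lambda)$-structure} is a connected set $U$ with $\lambda\subseteq N(U)$.
\item For $j\geq 1$, a \defin{$(j,\lambda)$-structure} is a set $\{z\}\cup U_1\cup\dots\cup U_k$, where $z\notin\lambda$ and $U_1,\dots,U_k$ are pairwise disjoint $(j-1,\lambda\cup\{z\})$-structures.
\end{enumerate}
By induction on $j$, every $(j,\lambda)$-structure $U$ is connected, satisfies $\lambda\subseteq N(U)$, and is a $(j,\lambda')$-structure for all $\lambda'\subseteq\lambda$.
In particular, it contains a $(j',\emptyset)$-structure for every $j'\leq j$.

\begin{lemma}\label{lem:subdivision}
Let $X$ be a graph with $\ctd(X)\leq h$, and let $k\geq |V(X)|+|E(X)|$.
A graph that excludes $X$ as a topological minor has no $(h,\emptyset)$-structure.
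\end{lemma}

\begin{proof}
Suppose that there is one.
Unfolding the definition gives a complete $k$-ary tree $T$ of vertex-height $h+1$, a vertex $z_x$ for each inner node $x$, and a connected set $U_\ell$ for each leaf $\ell$.
These are pairwise disjoint, and $z_x\in N(U_\ell)$ whenever $x$ is an ancestor of $\ell$.
We may view $X$ as a subgraph of the closure of the tree formed by the inner nodes.
The two ends of an edge $xy$ of $X$ have at least $k$ leaves as common descendants, so we can assign such a leaf $\ell$ to each edge injectively.
Joining $z_x$ to $z_y$ through $U_\ell$ gives a subdivision of $X$, a contradiction.
\end{proof}

\section{A partition lemma}\label{sec:partition}

In this section we split an almost-embeddable graph into a graph of bounded degree and a graph of bounded treewidth (Lemma~\ref{lem:partition}).
As in the partition into two graphs of bounded treewidth by DeVos et al.~\cite{DeVos}, we cut along distance layers.
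The new point is to keep the degree of the cut bounded.

We need two known facts.
For every positive integer $t$, there are positive integers $w(t)$ and $e(t)$ such that every $K_{3,t}$-minor-free graph $\Gamma$ has the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:wcol} There is a linear order on $V(\Gamma)$ such that, for each vertex $v$, at most $w(t)$ vertices occur as the least vertex of a path of length at most $3$ starting at $v$.
\item\label{F:radius} If $\Gamma$ has radius at most $3$, then $\tw(\Gamma)\leq e(t)$.
\end{enumerate}
The first says that the third weak coloring number is bounded~\cite{vdH}.
The second is Eppstein's theorem~\cite{Eppstein}, which applies because $K_{3,t}$ is an apex graph.

\begin{lemma}\label{lem:K3t}
For every positive integer $t$, there is an integer $c$ such that the following holds.
For every connected $K_{3,t}$-minor-free graph $G$ and every vertex $r$ of $G$, there is a set $D\subseteq V(G)$, containing neither $r$ nor a neighbor of $r$, such that $\Delta(G[D])<t$ and $\tw(G-D)\leq c$.
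\end{lemma}

\begin{proof}
Let $L_i$ be the set of vertices at distance $i$ from $r$, and write $L_{<i}$, $L_{\leq i}$, and $L_{>i}$ for the corresponding unions of layers.
Let $\calK_i$ be the set of components of $G[L_{>i}]$.
Note that $N(K)\subseteq L_i$ for every $K\in\calK_i$.
Set $s=2t^2w(t)$.

\begin{claim}\label{claim:layer}
For every $i\geq 1$, there is a set $D_i\subseteq L_i$ with $\Delta(G[D_i])<t$ such that $|N(K)\setminus D_i|\leq s$ for every $K\in\calK_i$.
\end{claim}

\begin{proofclaim}
The set $L_{<i}$ is connected, and each vertex of $L_i$ has a neighbor in it.
This has two consequences for distinct $K,K'\in\calK_i$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} Each $u\in L_i$ has fewer than $t$ neighbors in $N(K)$.
\item\label{it:b} At most $2t^2$ vertices of $N(K)$ have a neighbor in $N(K')$.
\end{enumerate}
If~\ref{it:a} fails, then $L_{<i}$, $K$, $\{u\}$, and $t$ of these neighbors are the branch sets of a $K_{3,t}$-minor.
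For~\ref{it:b}, take a maximal matching $M$ among the edges with one end in $N(K)$ and the other in $N(K')$.
We have $|M|<t$, as otherwise $L_{<i}$, $K$, $K'$, and $t$ edges of $M$ give a $K_{3,t}$-minor.
Every vertex counted in~\ref{it:b} lies in $V(M)$ or has a neighbor in $V(M)$.
By~\ref{it:a}, there are at most $t|V(M)|\leq 2t^2$ of them.

Let $\Gamma$ be obtained from $G-L_{<i}$ by contracting each $K\in\calK_i$ to a vertex, still called $K$, and order $V(\Gamma)$ as in~\ref{F:wcol}.
Let $Q=\bigcup_{K\in\calK_i}N(K)$.
For $v\in Q$, let $o(v)$ be the least $K\in\calK_i$ with $v\in N(K)$.
Define $D_i$ as the set of all $v\in Q$ that have no neighbor $u\in Q$ with $o(u)<o(v)$.
If $u,v\in D_i$ are adjacent, then $o(u)=o(v)$.
Thus all neighbors of $v$ in $D_i$ lie in $N(o(v))$, and $\Delta(G[D_i])<t$ by~\ref{it:a}.

Now fix $K\in\calK_i$.
Each $v\in N(K)\setminus D_i$ has a neighbor $u\in Q$ such that $K'=o(u)$ satisfies $K'<o(v)\leq K$.
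Charge $v$ to the least vertex of the path $K,v,u,K'$ of $\Gamma$, which is not $K$.
A vertex of $L_i$ is charged at most $t$ times by~\ref{it:a}, and a member of $\calK_i$ at most $2t^2$ times by~\ref{it:b}.
By~\ref{F:wcol}, at most $w(t)$ vertices receive a charge.
Hence $|N(K)\setminus D_i|\leq s$.
\end{proofclaim}

Let $D=D_2\cup D_4\cup D_6\cup\cdots$.
There are no edges between distinct even layers, so $\Delta(G[D])<t$.
Moreover, $|N(K)\setminus D|\leq s$ for all even $i\geq 0$ and all $K\in\calK_i$; for $i=0$ this holds as $N(K)=\{r\}$.

We show by induction on $|K|$ that, for such $i$ and $K$, the graph $G[(K\cup N(K))\setminus D]$ has a tree decomposition with bags of size at most $(e(t)+2)s$, one of which contains $N(K)\setminus D$.
Let $\calK'$ be the set of members of $\calK_{i+2}$ contained in $K$.
In $G[L_{\leq i}\cup K]$, contract $L_{\leq i}$ to a vertex $r^*$, and contract each member of $\calK'$ to a vertex.
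All vertices of the resulting minor of $G$ are within distance $3$ of $r^*$.
By~\ref{F:radius}, it has a tree decomposition with bags of size at most $e(t)+1$.

In every bag, delete $r^*$ and the vertices of $D$, replace each $K'\in\calK'$ by $N(K')\setminus D$, and add $N(K)\setminus D$.
The nodes whose bags contain a given $v\in N(K')\setminus D$ still form a subtree, because $v$ and $K'$ shared a bag.
So we have a tree decomposition of the subgraph induced by $\big((K\cap L_{\leq i+2})\cup N(K)\big)\setminus D$, with bags of the required size, in which each set $N(K')\setminus D$ lies in a bag.
Attaching there the decomposition obtained by induction for $K'$ completes the step.

Finally, gluing the decompositions for the members of $\calK_0$ at $r$ gives $\tw(G-D)\leq (e(t)+2)s$.
\end{proof}

\begin{lemma}\label{lem:partition}
For every positive integer $a$, there is an integer $a'\geq a$ such that every $a$-almost-embeddable graph $G$ has a set $D$ of vertices with $\Delta(G[D])\leq a'$ and $\tw(G-D)\leq a'$.
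\end{lemma}

\begin{proof}
We use the notation from the definition of almost-embeddable graphs.
Let $G_0^+$ be obtained from $G_0$ by adding the edges $v_{i,j}v_{i,j+1}$ for all $i\in[s]$ and $j<n_i$, and a new vertex $r$ adjacent to all the vertices $v_{i,j}$.
To embed $G_0^+$, draw the new edges and a separate copy of $r$ inside each disc, join the copies through fewer than $a$ handles, and contract them together.
Thus $G_0^+$ has Euler genus at most $3a$.
By Euler's formula, it has no $K_{3,t}$-minor for $t=6a+3$.

Apply Lemma~\ref{lem:K3t} to each component of $G_0^+$, using $r$ in its own component and an arbitrary vertex in the others.
We get a set $D\subseteq V(G_0)$ that contains no $v_{i,j}$ and satisfies $\Delta(G_0^+[D])<t$ and $\tw(G_0^+-D)\leq c$.
As $D$ avoids $A$ and $G_1,\dots,G_s$, we have $\Delta(G[D])<t$.

Take a tree decomposition of $G_0^+-D-r$ of width at most $c$.
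In every bag, replace each $v_{i,j}$ by $P_{i,j}$, and add $A$.
For $v\in V(G_i)$, the vertices $v_{i,j}$ with $v\in P_{i,j}$ form a path in $G_0^+-D-r$, so the nodes whose bags now contain $v$ form a subtree.
Hence this is a tree decomposition of $G-D$, and its bags have size at most $(c+1)(a+1)+a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, $X$ is a nonnull graph with $\ctd(X)\leq h$, and all structures have branching $k=|V(X)|+|E(X)|$.
Theorem~\ref{thm:main} follows from two coloring statements, one for each side of the partition.
We begin with the side of bounded treewidth.

\begin{thm}\label{thm:tw}
For every positive integer $t$, there is an integer $c(X,t)$ such that every graph $G$ with $\tw(G)<t$ that excludes $X$ as a topological minor has a $2h$-coloring with clustering $c(X,t)$.
\end{thm}

\begin{proof}
Let $c=2t(1+2^{2t}tk+2t)$.
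For a connected set $C$ and $\lambda\subseteq N(C)$, let $j$ be the largest integer such that $C$ contains a $(j,\lambda)$-structure.
It exists because $C$ is itself a $(0,\lambda)$-structure, and $j\leq h-1$ by Lemma~\ref{lem:subdivision}.
Define
\[
\rho(C,\lambda)=
\begin{cases}
2j+1 & \text{if $C$ contains $k$ pairwise disjoint $(j,\lambda)$-structures,}\\
2j & \text{otherwise.}
\end{cases}
\]
Then $0\leq\rho(C,\lambda)\leq 2h-1$.
Also, $\rho(C',\lambda')\leq\rho(C,\lambda)$ whenever $C'\subseteq C$, $\lambda\subseteq\lambda'$, and both sides are defined.

We prove the following by induction on $|C|$.
Let $C$ be a connected set with $|N(C)|\leq 2t$, and let $\varphi\colon N(C)\to[2h]$ satisfy
\begin{equation}\label{eq:inv}
|\varphi(\lambda)|+\rho(C,\lambda)\leq 2h-1\qquad\text{for every }\lambda\subseteq N(C).
\end{equation}
Then $\varphi$ extends to $C$ so that no edge between $C$ and $N(C)$ is monochromatic and the coloring of $G[C]$ has clustering $c$.
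The theorem follows by applying this to each component of $G$.

For each $\lambda\subseteq N(C)$ such that $\rho(C,\lambda)$ is even, say equal to $2j$, Lemma~\ref{lem:helly}\ref{it:helly} gives a set of at most $tk$ vertices of $C$ that meets all $(j,\lambda)$-structures in $C$.
Let $Y$ be the union of these sets together with one arbitrary vertex of $C$.
Apply Lemma~\ref{lem:helly}\ref{it:lca} to $Y\cup N(C)$, let $Y'$ be the resulting set, and put $Z=Y'\cap C$.
Then $Y\subseteq Z$ and $1\leq |Z|\leq c$.
By~\eqref{eq:inv} for $\lambda=N(C)$, some color does not appear on $N(C)$.
Give this color to all of $Z$.

Let $C'$ be a component of $G[C\setminus Z]$.
It is a component of $G-Y'$, so $|N(C')|\leq 2t$, and $N(C')\subseteq N(C)\cup Z$.
We verify~\eqref{eq:inv} for $C'$.
Let $\lambda'\subseteq N(C')$ and $\lambda=\lambda'\cap N(C)$.
If $\lambda'=\lambda$, we are done by monotonicity.
Otherwise, there is a vertex $z\in\lambda'\cap Z$.
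Since $|\varphi(\lambda')|=|\varphi(\lambda)|+1$, it suffices to show that $\rho(C',\lambda')<\rho(C,\lambda)$.
\begin{itemize}
\item Suppose $\rho(C',\lambda')=2j+1$.
Then $z$ and $k$ disjoint $(j,\lambda')$-structures in $C'$ form a $(j+1,\lambda)$-structure in $C$, so $\rho(C,\lambda)\geq 2j+2$.
\item Suppose $\rho(C',\lambda')=2j$.
Then $C$ contains a $(j,\lambda)$-structure that avoids $Y$.
By the choice of $Y$, we have $\rho(C,\lambda)\neq 2j$, and so $\rho(C,\lambda)>2j$.
\end{itemize}
Thus $\varphi$ extends to every such $C'$ by induction.
No edge leaving $Z$ or leaving one of the sets $C'$ is monochromatic, so the extension is as required.
\end{proof}

In this proof, every other color was spent on a hitting set.
The next statement shows that half of the colors can be saved if we may discard boundedly many vertices from each set $B_x$.
It makes no assumption on the size of the bags.

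\begin{thm}\label{thm:bulk}
For every positive integer $a$, there is an integer $b(X,a)$ such that the following holds.
Let $G$ be a graph excluding $X$ as a topological minor, and let $\big(T,(W_x\mid x\in V(T))\big)$ be a rooted tree decomposition of $G$ of adhesion at most $a$.
Then there are a set $Y\subseteq V(G)$ and an $(h+1)$-coloring of $G-Y$ such that
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{it:A} $|Y\cap B_x|\leq b(X,a)$ for every $x\in V(T)$, and
\item\label{it:B} the two ends of every monochromatic edge have the same home.
\end{enumerate}
\end{thm}

\begin{proof}
A vertex $v$ is \defin{below} a vertex $u$ if the home of $v$ is a strict descendant of the home of $u$.
A set $U$ is \defin{below} a set $\lambda$ if each vertex of $U$ is below each vertex of $\lambda$.
A connected set $U$ is \defin{pointed} if it has a vertex $z$, its \defin{tip}, such that $U\setminus\{z\}$ is a union of at most $k$ connected sets, each below $\{z\}$.
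For $\lambda\subseteq V(G)$ and $0\leq j\leq h-1$, let $\calF(\lambda,j)$ be the family of pointed $(j,\lambda)$-structures that are below $\lambda$.
Set $\ell=1+a+ka$.

\begin{claim}\label{claim:hit}
Let $m$ be a positive integer.
If $\calF(\lambda,j)$ has no $m$ pairwise disjoint members, then all its members are met by a set $S$ of at most $\ell m$ vertices such that $\lambda\subseteq A_y$ whenever $S\cap B_y\neq\emptyset$.
\end{claim}

\begin{proofclaim}
Let $\calF$ be a nonempty subfamily of $\calF(\lambda,j)$.
Choose $U\in\calF$ such that the home $x$ of its tip $z$ is as far from the root of $T$ as possible.
A connected set below $\{z\}$ lies in $V_y$ for a single child $y$ of $x$.
So there is a set $I$ of at most $k$ children of $x$ with $U\setminus\{z\}\subseteq\bigcup_{y\in I}V_y$.
Let
\[
S_U=\{z\}\cup\{v\in A_x\mid \{v\}\text{ is below }\lambda\}\cup\bigcup_{y\in I}(A_y\cap B_x).
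\]
Then $|S_U|\leq\ell$.
Let $v\in S_U$, and let $x'$ be its home.
The node $x'$ is $x$ or an ancestor of $x$, and $\{v\}$ is below $\lambda$.
Hence $U\subseteq V_{x'}$ and $\lambda\cap V_{x'}=\emptyset$.
As $\lambda\subseteq N(U)$, we get $\lambda\subseteq N(V_{x'})\subseteq A_{x'}$.

Next we show that every $U'\in\calF$ that meets $U$ also meets $S_U$.
Suppose not.
Since $U'$ is below $\lambda$ and avoids $S_U$, it avoids $A_x$.
It is connected and meets $V_x$, so $U'\subseteq V_x$.
By the choice of $U$, the tip of $U'$ lies in $B_x$.
Moreover, $U'$ meets $U\setminus\{z\}$, and hence meets $V_y$ for some $y\in I$.
Being connected, $U'$ then contains a vertex of $A_y$.
This vertex lies in $W_x\cap V_x=B_x$, and so in $S_U$, a contradiction.

Starting with $\calF=\calF(\lambda,j)$, repeatedly choose $U$ as above and remove from $\calF$ all members that meet $S_U$.
The chosen sets $U$ are pairwise disjoint, so $\calF$ becomes empty after fewer than $m$ rounds.
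Let $S$ be the union of the sets $S_U$.
\end{proofclaim}

Define $m_{h-1}=k$ and $m_{j-1}=k+\ell m_j$ for $j=h-1,\dots,1$.
If $\calF(\lambda,j)$ has $m_j$ pairwise disjoint members, let $Y(\lambda,j)=\emptyset$.
Otherwise, let $Y(\lambda,j)$ be the set given by Claim~\ref{claim:hit} for $m=m_j$.
In both cases $|Y(\lambda,j)|\leq\ell m_j$.
Let $Y$ be the union of the sets $Y(\lambda,j)$ over all $\lambda$ and $j$.
Only the subsets $\lambda$ of $A_x$ contribute to $Y\cap B_x$, so~\ref{it:A} holds with $b(X,a)=2^ah\ell m_0$.

\begin{claim}\label{claim:homes}
Let $x\in V(T)$, and let $C$ be a component of $G[V_x\setminus Y]$.
The vertices of $N(C)\setminus Y$ have at most $h$ distinct homes.
\end{claim}

\begin{proofclaim}
We have $N(C)\setminus Y\subseteq A_x$, so all these homes are strict ancestors of $x$.
If the claim fails, there are $u_0,\dots,u_h\in N(C)\setminus Y$ such that $u_{j-1}$ is below $u_j$ for every $j\in[h]$.
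Let $\lambda_j=\{u_{j+1},\dots,u_h\}$.
We show by induction on $j\in\{0,\dots,h-1\}$ that $\calF(\lambda_j,j)$ has $m_j$ pairwise disjoint members.
By the definition of $Y(\lambda_j,j)$, it is enough to find one member of $\calF(\lambda_j,j)$ that avoids this set.

For $j=0$, the set $C\cup\{u_0\}$ is such a member, with tip $u_0$.
Let $j\geq 1$.
By induction, $\calF(\lambda_{j-1},j-1)$ has $k+\ell m_j$ pairwise disjoint members, and $k$ of them avoid $Y(\lambda_j,j)$.
They are below $\lambda_{j-1}=\lambda_j\cup\{u_j\}$.
Together with $u_j$, they form a pointed $(j,\lambda_j)$-structure below $\lambda_j$.
It avoids $Y(\lambda_j,j)$ because $u_j\notin Y$.

For $j=h-1$, we obtain $k$ pairwise disjoint $(h-1,\{u_h\})$-structures.
With $u_h$ they form an $(h,\emptyset)$-structure, contrary to Lemma~\ref{lem:subdivision}.
\end{proofclaim}

We color $G-Y$ by visiting the nodes of $T$ from the root downwards.
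At a node $x$, for each component $C$ of $G[V_x\setminus Y]$, we give all of $C\cap B_x$ a single color that does not appear on $N(C)\setminus Y$.
To see that this is possible, consider two vertices of $N(C)\setminus Y$ with the same home $y$.
They are connected through $C$ in $G[V_y\setminus Y]$, so they received the same color at $y$.
By Claim~\ref{claim:homes}, at most $h$ colors appear on $N(C)\setminus Y$.

Finally, let $uv$ be an edge of $G-Y$ whose ends have distinct homes, say with $v$ below $u$.
Then $u\in N(C)\setminus Y$, where $C$ is the component used to color $v$.
So $u$ and $v$ have distinct colors, and~\ref{it:B} holds.
\end{proof}

We now combine the two statements.
The following implies Theorem~\ref{thm:main}, since a coloring with clustering $c$ has defect $c$ and the two parts can use disjoint sets of colors.

\begin{thm}\label{thm:split}
There is an integer $c(X)$ such that the vertex set of every graph $G$ excluding $X$ as a topological minor is the disjoint union of two sets $U_1$ and $U_2$, where $G[U_1]$ has a $2h$-coloring with clustering $c(X)$ and $G[U_2]$ has an $(h+1)$-coloring with defect $c(X)$.
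\end{thm}

\begin{proof}
Let $a$ and $\big(T,(W_x\mid x\in V(T))\big)$ be given by Theorem~\ref{thm:GM}, and let $a'$ be given by Lemma~\ref{lem:partition}.
Root $T$ arbitrarily, and let $H_x$ be the torso at $x$.
For every $x$, there is a set $D_x\subseteq W_x$ with $\Delta(H_x[D_x])\leq a'$ and $\tw(H_x-D_x)\leq a'$.
This is Lemma~\ref{lem:partition} if $H_x$ is $a$-almost-embeddable; otherwise, take the vertices of degree at most $a$ in $H_x$.

Let $D=\bigcup_{x\in V(T)}(D_x\cap B_x)$.
The sets $W_x\cap D$ form a rooted tree decomposition of $G[D]$ of adhesion at most $a$, in which the vertices with home $x$ are those of $D_x\cap B_x$.
Let $Y\subseteq D$ be given by Theorem~\ref{thm:bulk} for this decomposition, and set $U_2=D\setminus Y$.
By~\ref{it:B}, each monochromatic component of the resulting $(h+1)$-coloring of $G[U_2]$ lies in a single set $D_x$.
So this coloring has defect $a'$.

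Let $U_1=V(G)\setminus U_2$.
The sets $W_x\cap U_1$ form a tree decomposition of $G[U_1]$ whose torso at $x$ is a subgraph of $H_x[W_x\cap U_1]$.
Every vertex of $D_x\cap U_1$ lies in $A_x$ or in $Y\cap B_x$.
By~\ref{it:A}, there are at most $a+b(X,a)$ such vertices.
Therefore $\tw(G[U_1])\leq a'+a+b(X,a)$, and Theorem~\ref{thm:tw} gives the required coloring of $G[U_1]$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:queue}}\label{sec:lower}

Both constructions use the following operation, which goes back to the lower bound for clustered coloring in~\cite{NSSW}.
To \defin{attach} a copy of a graph $F$ to a set $S$ of vertices, we add a new copy of $F$ and all edges between it and $S$.
Suppose that $2d+1$ copies of $F$ are attached to $\{u,v\}$, and consider a coloring with defect $d$ in which $u$ and $v$ have distinct colors.
Each of these two colors appears in at most $d$ copies, so
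\begin{equation}\label{eq:avoid}
\text{some copy of $F$ uses neither the color of $u$ nor that of $v$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $X_i$ be the closure of the complete $4$-ary tree of vertex-height $i$, so that $\ctd(X_i)=i$.
Fix $d$, and let $F_1=K_1$.
To construct $F_{i+1}$, take a path $w_0w_1\cdots w_{d+1}$, make $w_0$ adjacent to all its other vertices, and attach $2d+1$ copies of $F_i$ to $\{w_{r-1},w_r\}$ for each $r\in[d+1]$.
By induction, $\tw(F_i)\leq 2i-2$.

In a coloring of $F_{i+1}$ with defect $d$, the path is not monochromatic, since $w_0$ has $d+1$ neighbors on it.
So two consecutive vertices of the path have distinct colors.
By~\eqref{eq:avoid} and induction, every coloring of $F_i$ with defect $d$ uses at least $2i-1$ colors.

It remains to show that $F_i$ excludes $X_{i+1}$ as a topological minor, as the theorem then holds for $X=X_h$ and the graph $F_{h-1}$.
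This is clear for $i=1$.
Assume it for $i$, and suppose that $F_{i+1}$ contains a subdivision $H$ of $X_{i+2}$.
Let $z$ be the vertex of $H$ corresponding to the root.
The graph $H-z$ has four components.
Each of them contains a neighbor of $z$, a subdivision of $X_{i+1}$, and a vertex joined to $z$ by five internally disjoint paths, namely the root of that subdivision.
Define
\[
S=
\begin{cases}
\{w_{r-1},w_r\} & \text{if $z$ lies in a copy of $F_i$ attached to $\{w_{r-1},w_r\}$,}\\
\{w_0,w_{r-1},w_{r+1}\} & \text{if $z=w_r$ with $r\geq 1$ (omitting $w_{d+2}$),}\\
\{w_1\} & \text{if $z=w_0$.}
\end{cases}
\]
Some component $H'$ of $H-z$ avoids $S$.
We claim that $H'$ meets a copy of $F_i$ attached to a subset of $S\cup\{z\}$.

In the first two cases, every neighbor of $z$ outside $S$ lies in such a copy.
In the third case, let $y$ be a vertex of $H'$ joined to $w_0$ by five internally disjoint paths.
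For $r\geq 2$, there are at most three such paths from $w_r$, since each is a single edge or passes through $w_{r-1}$ or $w_{r+1}$.
There are at most two from a vertex in a copy attached to $\{w_{r-1},w_r\}$.
As $y\neq w_1$, it follows that $y$ lies in a copy attached to $\{w_0,w_1\}$.
This proves the claim.

Since $H'$ is connected and avoids $S\cup\{z\}$, it is contained in that copy of $F_i$.
This contradicts the induction hypothesis.
\end{proof}

A \defin{$q$-queue layout} of a graph is a linear order on its vertices and a partition of its edges into $q$ \defin{queues}, such that no queue contains edges $uv$ and $u'v'$ with $u<u'<v'<v$.
The \defin{queue number} is the least $q$ for which such a layout exists.

\begin{proof}[Proof of Theorem~\ref{thm:queue}]
The upper bound is proved in~\cite[Section~5]{OOW}.
For the lower bound, fix $d$ and let $Q_0=K_1$.
To construct $Q_{i+1}$, take vertices $x_0,\dots,x_{d+1},y$, add the edges $x_0x_r$ for $r\in[d+1]$, and attach $2d+1$ copies of $Q_i$ to $\{x_r,y\}$ for each $r\in\{0,\dots,d+1\}$.
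Let $M_r$ be the union of the vertex sets of the copies attached to $\{x_r,y\}$.

In a coloring of $Q_{i+1}$ with defect $d$, the vertices $x_0,\dots,x_{d+1}$ do not all have the same color.
So one of them differs in color from $y$.
By~\eqref{eq:avoid} and induction, every coloring of $Q_i$ with defect $d$ uses at least $2i+1$ colors.

We show by induction that $Q_i$ has an $i$-queue layout.
Order the vertices of $Q_{i+1}$ as
\[
x_0<x_1<\dots<x_{d+1}<M_0<M_1<\dots<M_{d+1}<y,
\]
where each copy of $Q_i$ occupies an interval and is ordered as in its $i$-queue layout.
The edges inside the copies fit into $i$ queues.
Put all other edges into one further queue, and suppose that it contains $uv$ and $u'v'$ with $u<u'<v'<v$.
The edge $u'v'$ is incident with neither $x_0$ nor $y$, so $u'=x_r$ and $v'\in M_r$ for some $r\geq 1$.
Then $u=x_p$ for some $p<r$.
But all neighbors of $x_p$ lie in $\{x_0,\dots,x_{d+1}\}\cup M_p$, and so precede $v'$, a contradiction.
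\end{proof}

\section{Proof of Theorem~\ref{thm:clustered}}\label{sec:clustered}

We use the case $s=1$ of a theorem of Liu and Wood~\cite[Theorem~5]{LW}: if $X$ has maximum degree $\Delta\geq 2$, then for every $d$ there is an integer $c$ such that every graph of maximum degree at most $d$ that excludes $X$ as a topological minor has a $(3\Delta-3)$-coloring with clustering $c$.
The lower bound iterates the line graph construction of Alon, Ding, Oporowski, and Vertigan~\cite{ADOV}.

\begin{proof}[Proof of Theorem~\ref{thm:clustered}]
For the upper bound, apply Theorem~\ref{thm:split}, and then apply the theorem of Liu and Wood to each of the $h+1$ color classes of $G[U_2]$.
This gives bounded clustering with $2h+(h+1)(3\Delta-3)\leq(h+1)(3\Delta-1)$ colors.

The class $\calC$ contains all graphs of connected treedepth less than $h$, so $\chic(\calC)\geq\chid(\calC)\geq h-1\geq 1$.
We may therefore assume that $\Delta\geq 4$.
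Fix a positive integer $c$, let $s=\lfloor\Delta/2\rfloor$, and let $R$ be an $s$-regular graph of girth greater than $c$, which exists by~\cite{ES}.
For $v\in V(R)$, the edges at $v$ form a clique $K_v$ of size $s$ in the line graph of $R$.
Let $J_0$ be the null graph.
Let $J_{i+1}$ be obtained from the line graph of $R$ by attaching $sc$ copies of $J_i$ to each clique $K_v$.

Consider a coloring of $J_{i+1}$ with clustering $c$.
The edges of $R$ of any one color form a forest, so, if there are any, they cover more vertices than their number.
Summing over the colors gives $\sum_{v}|\text{colors on }K_v|>|E(R)|=s|V(R)|/2$.
Hence some $K_v$ receives at least $\lfloor s/2\rfloor+1>\Delta/4$ colors.
At most $s(c-1)$ of the copies attached to $K_v$ use one of these colors, so some copy uses none of them.
By induction, every coloring of $J_i$ with clustering $c$ uses at least $i\Delta/4$ colors.
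The graph $J_1$ has maximum degree $2s-2<\Delta$, so $J_1\in\calC$ and $\chic(\calC)\geq\Delta/4$.

Let $T_i$ be the complete $(\Delta-1)$-ary tree of vertex-height $i$.
To finish the proof, we show that $J_i$ excludes $T_{i+1}$ as a topological minor, so that $J_{h-1}\in\calC$ when $X=T_h$.
This is clear for $i=0$.
Assume it for $i$, and suppose that $J_{i+1}$ contains a subdivision $H$ of $T_{i+2}$ with root $z$.
If $z$ belongs to the line graph of $R$, let $S$ be the set of its $2s-2$ neighbors in the line graph.
If $z$ lies in a copy of $J_i$ attached to $K_v$, let $S=K_v$.
In both cases $|S|<\Delta-1$, and every neighbor of $z$ outside $S$ lies in a copy of $J_i$ attached to a subset of $S\cup\{z\}$.
One of the $\Delta-1$ components of $H-z$ avoids $S$, and is therefore contained in such a copy.
This component contains a subdivision of $T_{i+1}$, a contradiction.
\end{proof}

\section{Open problem}\label{sec:open}

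Theorems~\ref{thm:main} and~\ref{thm:lower} place the optimal coefficient of $h$ between $2$ and $3$, and Theorem~\ref{thm:tw} shows that it equals $2$ for graphs of bounded treewidth.
Our proof spends its third color per level on the bounded-degree parts of the torsos, which get a palette of their own.
We expect that this can be avoided.

\begin{conj}
There is an integer $c$ such that, for every graph $X$, the class of graphs excluding $X$ as a topological minor has defective chromatic number at most $2\,\ctd(X)+c$.
\end{conj}

\end{document}
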